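# The cohomology rings of EVIII and EV away from the prime 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones, Rumynin and Thomas found, by computer, the rational cohomology ring of the 128-dimensional Rosenfeld plane EVIII. We determine this ring over $\mathbb Z[\frac12]$, including the torsion primes 3 and 5 of $E_8$. We do the same for EV, and for the isotropy-equivariant cohomology of both spaces. All the relations come from one identity for the cubic resolvent of a quartic, and the proof needs no computer. At the prime 2 we decide which of the Rosenfeld planes EVI and EVIII are 4-orientable.

## 1. Introduction

Put $\Lambda=\mathbb Z[\frac12]$ and
$$\mathrm{EVIII}=E_8/\mathrm{HSpin}(16),\qquad \mathrm{EV}=E_7/(\mathrm{SU}(8)/\{\pm1\}).$$
Apart from the Cayley plane, these are the only exceptional symmetric spaces $G/K$ with $\operatorname{rk}K=\operatorname{rk}G$ that are neither Hermitian nor quaternion-Kähler.

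### Previous results

Piccinni [Pi] gives the Betti numbers of both spaces, and Hoekzema [Ho] lists their cohomology as undetermined. Jones, Rumynin and Thomas [JRT] gave the first presentation of $H^*(\mathrm{EVIII};\mathbb Q)$. It was computed with Magma and has coefficients of up to ten digits. This is the best result on the ring that I know of.

For $p\ge7$, Borel's description by Weyl invariants [Bo] holds $p$-locally. Hasui, Kishimoto and Ohsita [HKO] give partial formulas for those invariants. Borel's description fails at the torsion primes of $G$. The rings $H^*(G/T;\mathbb Z)$ are known [DZ, N2]. Over $\Lambda$ they contain our rings as subrings of invariants, but I know of no presentation of these subrings.

### New results

Let $p_i,e$ be the Pontryagin and Euler classes on EVIII coming from $H^*(B\mathrm{HSpin}(16);\Lambda)\cong H^*(B\mathrm{SO}(16);\Lambda)$. Let $c_i$ be the analogous Chern classes on EV.

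**Theorem A.** *(i) The rational classes*
$$a=\frac{p_2}{6},\qquad b=-\frac{p_3}{10},\qquad c=4e+3a^2,\qquad d=\frac{2p_5-p_2p_3}{24}$$
*of degrees $8,12,16,20$ lie in $H^*(\mathrm{EVIII};\Lambda)$, and*
$$H^*(\mathrm{EVIII};\Lambda)=\Lambda[a,b,c,d]/(r_{36},r_{40},r_{48},r_{60}).$$
*Here, with $m=15b^2+3ac-8a^3$,*
$$\begin{aligned}
r_{36}&=5b^3+40a^3b+3cd-24a^2d,\\
r_{40}&=cm-6d^2,\\
r_{48}&=m^2+c^3-3a^2c^2+60ad^2-60bcd-320b^4,\\
r_{60}&=5bc^3-6ac^2d-4d^3-128b^5.
\end{aligned}$$

*(ii) The rational classes $a=-c_3/8$, $b=c_4/6$, $c=c_5/16$, $d=c_7/8+3ab$ of degrees $6,8,10,14$ lie in $H^*(\mathrm{EV};\Lambda)$. This ring is $\Lambda[a,b,c,d]$ modulo*
$$\begin{aligned}
\rho_{20}&=c^2+ad-3a^2b, &\rho_{28}&=d^2+12bc^2-12a^2b^2-24a^3c,\\
\rho_{24}&=b^3+2cd-3a^4, &\rho_{36}&=6b^2c^2+8ac^3+a^2b^3-a^6.
\end{aligned}$$

These rings are free over $\Lambda$, so reduction gives the mod $p$ cohomology for every odd $p$. In particular, with $\bar c=c+2a^2$,
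$$\begin{aligned}
H^*(\mathrm{EVIII};\mathbb F_3)&=\mathbb F_3[a,b,c,d]/(b^3-a^3b,\ a^3c,\ c^3+b^4+a^6,\ d^3+bc^3-b^5),\\
H^*(\mathrm{EVIII};\mathbb F_5)&=\mathbb F_5[a,b,\bar c,d]/(\bar cd,\ d^2+2a\bar c^2+2a^5,\ \bar c^3+a^6,\ b^5+2a^5d).
\end{aligned}$$
Characteristic classes of $\mathrm{HSpin}(16)$ generate neither of these two rings. They miss $a$ and $d$ modulo 3, and $b$ modulo 5.

Theorem A follows from Theorem B in §2. That theorem also gives the equivariant cohomology, and a closed formula for the restriction $H^*(BG;\mathbb Q)\to H^*(BK;\mathbb Q)$.

Inverting 2 is necessary for a presentation of this kind. Both spaces have $\pi_2=\mathbb Z/2$, and hence 2-torsion in $H^3$. I do not determine the 2-primary cohomology, but I prove one result at that prime. A manifold is *$k$-orientable* if $w_i=0$ for $0<i<2^k$. Hoekzema [Ho] asked whether a closed 4-orientable manifold can have odd Euler characteristic, and left EVI and EVIII as undecided candidates.

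**Theorem C.** *EVIII is 3-orientable but not 4-orientable. The Rosenfeld plane $\mathrm{EVI}=E_7/\mathrm{Spin}(12)\cdot\mathrm{Sp}(1)$, of Euler characteristic 63, is 4-orientable.*

### Sources of the method

Weyl invariants occur as coefficients of deformations of simple singularities in work of Brieskorn, made explicit in [Sh, KM]. Lemma 1 is classical; see [BhH] for a modern account. The pencil of biquadratic curves in §3 is familiar from discrete Painlevé equations; compare [Sa]. The socle argument in §6 is modelled on the isomorphism criteria of [SRS].

## 2. The closed form

Let $M=G/K$ be one of the two spaces and $T\subset K$ a maximal torus. Write $\Phi_K\subset\Phi$ for the root systems and $W_K\subset W$ for the Weyl groups. Put $S=H^*(BT;\Lambda)$ and $S_K=S^{W_K}=H^*(BK;\Lambda)$. A subscript $\mathbb Q$ means tensoring with $\mathbb Q$, and *weight* means half the cohomological degree. We use auxiliary variables $u,t,X$.

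| | EVIII | EV |
|---|---|---|
| $\epsilon$ | $1$ | $0$ |
| $S$ | $\Lambda[x_1,\dots,x_8]$ | $\Lambda[x_1,\dots,x_8]/(\sum x_i)$ |
| $\Phi_K$ | $\pm x_i\pm x_j$ | $x_i-x_j$ |
| $S_K$ | $\Lambda[p_1,\dots,p_7,e]$, $e=x_1\cdots x_8$ | $\Lambda[c_2,\dots,c_8]$ |
| $\alpha$ | $\frac12(x_1+\dots+x_8)$ | $x_1+x_2+x_3+x_4$ |
| $f(u)$ | $\prod(u-x_i^2)$ | $\prod(u-x_i)$ |
| weights of $u,t,X$ | $2,6,10$ | $1,4,6$ |
| $R_0(X,t)$ | $X^3+t^5$ | $X^3-4t^3X$ |
| $\chi(M)=[W:W_K]$ | $135$ | $72$ |

The set $\Phi\setminus\Phi_K$ is the $W_K$-orbit of $\alpha$. So $W$ is generated by $W_K$ and the reflection $s=s_\alpha$.

There are unique polynomials over $S_K$,
$$B=u^4+B_1u^3+B_2u^2+B_3u+B_4,\qquad C=C_1u^3+C_2u^2+C_3u+C_4,$$
such that
$$f=B^2-4u^\epsilon C,\qquad\text{and } B_4=e \text{ if }\epsilon=1.\tag{1}$$
Indeed, comparing coefficients from the top down solves for the unknowns one at a time, dividing only by 2 or 4. This also shows that the $B_i,C_i$ are polynomial generators of $S_K$. For EV we have $B_1=0$, and we omit it from the generators.

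The *resolvent* of a quartic $q=q_0u^4+q_1u^3+q_2u^2+q_3u+q_4$ is
$$R_q(X)=(X+q_2)(X^2-4q_0q_4)+q_1q_3X+q_0q_3^2+q_1^2q_4.\tag{2}$$
We apply this to
$$q(u,t)=u^\epsilon t^2+B(u)t+C(u),\qquad\text{which satisfies}\quad 4u^\epsilon q=(2u^\epsilon t+B)^2-f.\tag{3}$$
Write $R(X,t)\in S_K[X,t]$ for its resolvent. It is homogeneous, and it becomes $R_0$ when all $B_i,C_i$ are set to zero.

Call a monomial $X^it^j$ *low* if its weight is less than that of $R_0$. The low monomials are
$$1,\ t,\ t^2,\ t^3,\ t^4,\ X,\ tX,\ t^2X,\ X^2,\ tX^2,\quad\text{and, for EVIII only, } t^3X.$$
Let $\mathcal V$ be the affine space of polynomials $R_0+(\text{a combination of low monomials})$. Thus $R\in\mathcal V(S_K)$. The group $U$ of substitutions
$$g(X,t)=(X+\lambda t+\mu,\ t+\sigma)$$
acts on $\mathcal V$ by $F\mapsto F\circ g$. We call $\lambda,\mu,\sigma$ the coordinates of $g$. Their weights are $4,10,6$ for EVIII and $2,6,4$ for EV.

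Let $\mathcal N\subset\mathcal V$ be the subspace where the coefficients of $X^2$ and $tX^2$ vanish, together with that of $t^4$ (EVIII) or $t^2X$ (EV). Completing the cube in $X$ and then translating $t$ shows that
$$\mathcal N\times U\to\mathcal V,\quad (F,g)\mapsto F\circ g,\quad\text{is an isomorphism over }\mathbb Q.\tag{4}$$
So we can write uniquely
$$R=N\circ\gamma,\qquad N\in\mathcal N(S_{K,\mathbb Q}),\quad \gamma\in U(S_{K,\mathbb Q}).$$

In equivariant cohomology, a prime marks the copy of an object that comes from the equivariant cohomology of a point.

**Theorem B.**

1. *The coefficients of the low monomials in $N$, other than the three set to zero, are polynomial generators of $H^*(BG;\mathbb Q)=S_{\mathbb Q}^W$.*
2. *$H^*(M;\Lambda)$ is the quotient of $S_K[\lambda,\mu,\sigma]$ obtained by equating coefficients in*
$$R(X,t)=R_0(X+\lambda t+\mu,\ t+\sigma).$$
3. *$H_K^*(M;\Lambda)$ is the quotient of $(S_K'\otimes S_K)[\lambda,\mu,\sigma]$ obtained by equating coefficients in*
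$$R(X,t)=R'(X+\lambda t+\mu,\ t+\sigma).$$

We use four standard facts.

**(F1)** [Bo, BH] The map $S_{K,\mathbb Q}\to H^*(M;\mathbb Q)$ is onto. The product $\mathsf E=\prod_{\beta\in\Phi^+\setminus\Phi_K}\beta$ maps to the Euler class of $M$, up to sign.

**(F2)** The map $S\to H^*(K/T;\Lambda)$ is onto, because $K$ has no odd torsion [Bo]. Apply Leray–Hirsch to $G/T\to M$ and to $BT\times_{BG}BT\to BK\times_{BG}BK$. It follows that $H^*(M;\Lambda)$ and $H_K^*(M;\Lambda)$ are direct summands of $H^*(G/T;\Lambda)$ and $H_T^*(G/T;\Lambda)$. In particular they are $\Lambda$-free and lie in even degrees. A rational class is defined over $\Lambda$ if and only if its pullback is.

**(F3)** [BGG, Ar] Let $W$ act on the second factor of $(S'\otimes S)_{\mathbb Q}$, and put $\partial_\beta F=(F-s_\beta F)/\beta$. The $S'$-module $H_T^*(G/T;\Lambda)$ has a basis dual to the Schubert varieties. The integral of the class of $F$ over a Schubert variety is $\pm(\partial_{\beta_1}\cdots\partial_{\beta_l}F)|_{x=x'}$ for suitable simple roots $\beta_i$. So the class of $F$ is defined over $\Lambda$ if all such expressions lie in $S'$.

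**(F4)** (Wiebe; see [BrH, Theorem 2.3.16].) Suppose the maximal ideal of a Noetherian local ring has nonzero zeroth Fitting ideal. Then the ring is an Artinian complete intersection, and this Fitting ideal is its one-dimensional socle.

## 3. The extra reflection

A *biquadratic* is a polynomial of degree at most 2 in each of $u$ and $v$.

**Lemma 1.** *Let $\Pi(u,v)$ be a biquadratic over a $\Lambda$-algebra $A$. The resolvents of the quartics $\operatorname{disc}_v\Pi$ and $\operatorname{disc}_u\Pi$ differ by a translation $X\mapsto X+\nu$ with $\nu\in A$.*

*Proof.* Put $\mathbf u=(u^2,u,1)^{\mathsf T}$, define $\mathbf v$ likewise, and let
$$\Omega=\begin{pmatrix}0&0&-2\\0&1&0\\-2&0&0\end{pmatrix}.$$
If $Y$ is a symmetric matrix and $q=\mathbf u^{\mathsf T}Y\mathbf u$, then
$$Y+(X+2Y_{13})\Omega^{-1}=\begin{pmatrix}q_0&q_1/2&-X/2\\q_1/2&q_2+X&q_3/2\\-X/2&q_3/2&q_4\end{pmatrix}.$$
This matrix has determinant $-R_q(X)/4$, and $\det\Omega=-4$. Hence
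$$R_q(X)=\det\big((X+2Y_{13})I+Y\Omega\big).$$
Write $\Pi=\mathbf u^{\mathsf T}Z\mathbf v$. The two discriminants are given by $Y=Z\Omega Z^{\mathsf T}$ and $Y=Z^{\mathsf T}\Omega Z$. The matrices $(Z\Omega)(Z^{\mathsf T}\Omega)$ and $(Z^{\mathsf T}\Omega)(Z\Omega)$ have the same characteristic polynomial. ∎

**Proposition 2.** *We have $sN=N$ and $s\gamma=\gamma g$, where the coordinates of $g\in U$ lie in $\alpha S$.*

*Proof.* Put $h=\alpha/2$ and work over $S_h=S[h^{-1}]$. We have $s(h)=-h$. For EVIII, $s(x_i)=x_i-h$ for all $i$. For EV, $s(x_i)=x_i-h$ when $i\le4$ and $s(x_i)=x_i+h$ when $i\ge5$. Set
$$\begin{array}{llll}
\text{EVIII } (u=z^2):& v_\pm=(z\mp h)^2,& f_\pm=\prod_i(\pm z-x_i),& k=4h;\\[2pt]
\text{EV}:& v_\pm=u\mp h,& f_+=\prod_{i\le4}(u-x_i),\ f_-=\prod_{i\ge5}(u-x_i),& k=2h.
\end{array}$$
Then $f_+f_-=f$ and $(v_+-v_-)^2=k^2u^\epsilon$. The biquadratic $Q=(v-v_+)(v-v_-)$ equals, in the two cases,
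$$(u-v)^2-2h^2(u+v)+h^4\qquad\text{and}\qquad (u-v)^2-h^2.$$
It is symmetric in $u,v$ and even in $h$.

*Step 1. There is a biquadratic $P$ over $S_h$ with $P(u,v_\pm)=f_\pm$.*

For EVIII it suffices to treat $v_+$, since we can then replace $z$ by $-z$. Substitute $u=z^2$ and $v=(z-h)^2$. The span of $1,u,v,uv$ then contains $1,z,z^2$ and the monic quartic $uv$. So biquadratics give all polynomials in $z$ of degree at most 6. They also give $u^2v^2=z^8-4hz^7+\cdots$. Since $\sum x_i=4h$, they give $f_+$.

For EV, the polynomial $\eta=(u-v)/h$ equals $\pm1$ at $v=v_\pm$. So combinations of $1,u,u^2,\eta,\eta u,\eta uv$ give all pairs of polynomials in $u$ of degree at most 2. Both $u^2v_\pm^2$ and $f_\pm$ begin with $u^4\mp2hu^3$, so the pair $(f_+,f_-)$ is obtained as well.

*Step 2. For any such $P$, put $\Pi=\frac k4P-\frac tkQ$. Then $\operatorname{disc}_v\Pi=q(u,t+\theta)$ for some $\theta\in S_h$.*

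Any quadratic $\Pi(v)$ with $v^2$-coefficient $\Pi_0$ satisfies
$$(v_+-v_-)^2\operatorname{disc}_v\Pi=\big(\Pi(v_+)+\Pi(v_-)-(v_+-v_-)^2\Pi_0\big)^2-4\Pi(v_+)\Pi(v_-).$$
Let $P_0(u)$ be the $v^2$-coefficient of $P$. The identity becomes
$$4u^\epsilon\operatorname{disc}_v\Pi=(2u^\epsilon t+\tilde B)^2-f,\qquad \tilde B=\tfrac12\big(f_++f_--k^2u^\epsilon P_0\big).$$
Here $\tilde B$ is a monic quartic in $u$, and $\tilde B(0)=e$ if $\epsilon=1$.

The left side has degree at most $4+\epsilon$ in $u$. Setting $t=0$ and using (1) gives $\deg(\tilde B^2-B^2)\le4+\epsilon$, so $\deg(\tilde B-B)\le\epsilon$. Thus $\tilde B=B+2\theta u^\epsilon$ with $\theta\in S_h$. Now compare with (3).

*Step 3. Interchange $u$ and $v$.*

The transposed polynomial $P(v,u)$ satisfies the condition of Step 1 with $x_i,h$ replaced by $s(x_i),-h$. For EVIII this is the identity
$$P((z+h)^2,z^2)=\prod_i(z-s(x_i)).$$
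For EV it is the pair of identities
$$P(u+h,u)=\prod_{i\le4}(u-s(x_i)),\qquad P(u-h,u)=\prod_{i\ge5}(u-s(x_i)).$$
Replacing $k$ by $-k$ only changes the sign of $\Pi$. So Step 2 gives $\operatorname{disc}_u\Pi=(sq)(v,t+\theta_1)$ with $\theta_1\in S_h$.

By Lemma 1,
$$(sR)(X,t+\theta_1)=R(X+\nu,t+\theta)\qquad\text{for some }\nu\in S_h[t].$$
The $X^2$-coefficient of $R$ is $B_2t+C_2$, so $\nu$ has degree at most 1 in $t$. Hence $sR=R\circ g$ with $g\in U(S_h)$.

*Step 4. Remove the denominators.*

We have $sN\circ s\gamma=N\circ(\gamma g)$. By (4), $sN=N$ and $g=\gamma^{-1}s(\gamma)$. Since $s$ acts trivially on $S_{\mathbb Q}/(\alpha)$, the coordinates of $g$ lie in $\alpha S_{\mathbb Q}\cap S_h$. This intersection is $\alpha S$, because $h$ belongs to a set of polynomial generators of $S$. ∎

Since $N$ is also fixed by $W_K$, its coefficients are $W$-invariant.

## 4. Integrality

**Proposition 3.** *The coordinates of $\delta=\gamma'^{-1}\gamma$ define classes in $H_K^*(M;\Lambda)$, and $R=R'\circ\delta$ there. The coordinates of $\gamma$ define classes in $H^*(M;\Lambda)$, and $R=R_0\circ\gamma$ there.*

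*Proof.* Let $\mathcal A\subset(S'\otimes S)_{\mathbb Q}$ be the ring generated by $S'\otimes S$ and the coordinates of $\delta$. The group $W_K$ fixes $\delta$, and $s\delta=\delta g$ by Proposition 2. So $W$ preserves $\mathcal A$.

The coordinates of $g$ lie in $\alpha S$, so $s$ acts trivially on $\mathcal A/\alpha\mathcal A$. That is, $\partial_\alpha\mathcal A\subset\mathcal A$. All roots are $W$-conjugate to $\alpha$, so every $\partial_\beta$ preserves $\mathcal A$.

Setting $x=x'$ sends $\delta$ to the identity, and hence sends $\mathcal A$ into $S'$. By (F3) and (F2), the coordinates of $\delta$ define classes in $H_K^*(M;\Lambda)$.

The coefficients of $N$ come from $H^*(BG;\mathbb Q)$, so $N=N'$ in $H_K^*(M;\mathbb Q)$. Thus $R=R'\circ\delta$ rationally. By torsion-freeness this holds over $\Lambda$. Restriction to ordinary cohomology sets $x'=0$, which gives the last assertion. ∎

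## 5. The Jacobian

Let $y_1,\dots,y_n$ be the variables $B_i,C_i,\lambda,\mu,\sigma$. Here $n=11$ for EVIII and $n=10$ for EV. Let $g$ now be the generic element of $U$. Let $F_1,\dots,F_n\in\Lambda[y]$ be the coefficients of the low monomials in $R\circ g^{-1}$, and put $J=\det(\partial F_i/\partial y_j)$.

**Proposition 4.** *$J=\kappa\mathsf E$ for a unit $\kappa\in\Lambda^\times$.*

*Proof.* The $F_i$ define the map
$$\operatorname{Spec}S_K\times U\to\mathcal V,\qquad (q,g)\mapsto N(q)\circ(\gamma(q)g^{-1}).$$
Over $\mathbb Q$ this is a composite of three maps: the automorphism $(q,g)\mapsto(q,\gamma(q)g^{-1})$, the map $N\times\mathrm{id}$, and the isomorphism (4). Isomorphisms of affine spaces have constant Jacobian. So $J$ is a nonzero constant times $\det\partial N/\partial(B,C)$.

The coefficients of $N$ have weights
$$2,8,12,14,18,20,24,30\qquad\text{or}\qquad 2,6,8,10,12,14,18.$$
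These are the degrees of $W$. So their Jacobian with respect to linear generators of $S$ is anti-invariant of weight $|\Phi^+|$. It is therefore a constant times $\prod_{\beta\in\Phi^+}\beta$. The corresponding Jacobian of the $B_i,C_i$ is a nonzero constant times $\prod_{\beta\in\Phi_K^+}\beta$. By the chain rule, $J=\kappa\mathsf E$ with $\kappa\in\mathbb Q$.

No root is divisible in $S$ by an odd prime, so $\kappa\in\Lambda$ by Gauss's lemma. Also $\mathsf E\in S_K$. It therefore suffices to find one $\Lambda$-point at which $J$ is a unit.

Take $B=u^4$, $C=u^3$ and $g=1$. Write $D_i$ for the derivative of (2) with respect to $q_i$. Up to sign, the columns of the Jacobian matrix are the coefficient vectors of
$$D_i,\quad tD_i\quad(1\le i\le4),\qquad R_X,\quad tR_X,\quad R_t,$$
where $tD_1$ is omitted for EV. The values at our point are as follows.

| | EVIII | EV |
|---|---|---|
| $(q_0,\dots,q_4)$ | $(t,1,0,t^2,0)$ | $(t,1,0,0,t^2)$ |
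| $R$ | $X^3+t^2X+t^5$ | $X^3-4t^3X+t^2$ |
| $D_1$ | $t^2X$ | $2t^2$ |
| $D_2$ | $X^2$ | $X^2-4t^3$ |
| $D_3$ | $X+2t^3$ | $X$ |
| $D_4$ | $1-4tX$ | $1-4tX$ |
| $R_X$ | $3X^2+t^2$ | $3X^2-4t^3$ |
| $R_t$ | $2tX+5t^4$ | $2t-12t^2X$ |

For EVIII, the $\Lambda$-span of the columns contains, in turn,
$$t^2X,\ t^3X,\ X^2,\ tX^2,\ t^2,\ t^3,\ X,\ t,\ t^4=R_t-2tD_3,\ tX,\ 1.$$
For EV it contains, in turn,
$$t^2,\ X,\ tX,\ 1,\ X^2=\tfrac12(R_X-D_2),\ tX^2,\ t^3,\ t^4,\ t^2X=\tfrac14(2tD_4-R_t),\ t.$$
These are all the low monomials, so the matrix is invertible over $\Lambda$. ∎

## 6. Proof of Theorem B

**Part 1.** The coefficients of $N$ are $W$-invariant by Proposition 2, and algebraically independent by Proposition 4. Their weights are the degrees of $W$. Comparing Hilbert series shows that they generate $S_{\mathbb Q}^W$.

**Part 2.** The ring in the statement is $A=\Lambda[y]/(F_1,\dots,F_n)$. Put $H=H^*(M;\Lambda)$. Proposition 3 gives a graded homomorphism $\phi:A\to H$. It is rationally onto by (F1).

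Write $F_i=\sum_jF_{ij}y_j$ with homogeneous $F_{ij}\in\Lambda[y]$, and put $\Delta=\det(F_{ij})$. We first show that $\phi(\Delta)$ generates the top degree of $H$.

The image of $\Delta$ in $A_{\mathbb Q}$ does not depend on the choice of the $F_{ij}$, even if we allow rational coefficients. To see this, use the Koszul complex of $y$ over $A_{\mathbb Q}$. Each row $\sum_jF_{ij}\mathbf e_j$ is a 1-cycle. A different choice changes it by a boundary, since $y$ is a regular sequence in $\mathbb Q[y]$. The product of the rows is $\Delta\,\mathbf e_1\wedge\dots\wedge\mathbf e_n$, and there are no nonzero boundaries in degree $n$.

Euler's identity provides the choice $F_{ij}=\frac{\operatorname{wt}y_j}{\operatorname{wt}F_i}\,\partial F_i/\partial y_j$. Apart from the three weights of $\lambda,\mu,\sigma$, which occur in both lists, the weights of the $y_j$ are the degrees of $W_K$ and those of the $F_i$ are the degrees of $W$. Hence, in $A_{\mathbb Q}$,
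$$\Delta=\frac{|W_K|}{|W|}\,J=\frac{\kappa\,\mathsf E}{\chi(M)}.$$
The Euler class evaluates to $\chi(M)$ on the fundamental class. So $\phi(\Delta)$ evaluates to $\pm\kappa$, which is a unit of $\Lambda$.

Now let $\mathbb F$ be $\mathbb Q$ or $\mathbb F_p$ with $p$ odd. The homogeneous element $\Delta$ has nonzero image in $H\otimes\mathbb F$. So it is nonzero in $A\otimes\mathbb F$, and in the localization of this ring at $(y)$.

The rows of $(F_{ij})$ are relations among the generators $y_j$ of the maximal ideal. So $\Delta$ lies in the zeroth Fitting ideal of that ideal. By (F4), the graded ring $A\otimes\mathbb F$ is Artinian and its socle is spanned by $\Delta$. Every nonzero ideal contains this socle. Therefore $\phi\otimes\mathbb F$ is injective.

In particular $\phi\otimes\mathbb Q$ is bijective. In each degree $i$ and for each odd $p$,
$$\dim(A^i\otimes\mathbb F_p)\le\operatorname{rk}H^i=\operatorname{rk}A^i.$$
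So the finitely generated $\Lambda$-module $A^i$ is free. The determinant of $\phi:A^i\to H^i$ is nonzero modulo every odd prime, hence is a unit. Thus $\phi$ is an isomorphism.

**Part 3.** Proposition 3 gives an $S_K'$-algebra map $\psi$ from the stated ring to $H_K^*(M;\Lambda)$. By (F2), the Serre spectral sequence over $BK$ collapses. So the target is free over $S'_K$, and its quotient by the augmentation ideal of $S'_K$ is $H$.

Modulo that ideal, $\psi$ is the isomorphism $\phi$. By the graded Nakayama lemma, $\psi$ is onto. It then splits as a map of modules. So its kernel vanishes modulo the augmentation ideal, and is therefore zero. ∎

## 7. Proof of Theorem A

Put $\ell=\lambda t+\mu$. We compare powers of $X$ in Theorem B(2) and eliminate variables, dividing only by powers of 2.

**EVIII.** Here $q_0=t$, $q_3=t^2+B_3t+C_3$, and $q_i=B_it+C_i$ for $i=1,2,4$. The relations are
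$$q_2=3\ell,\qquad q_1q_3-4tq_4=3\ell^2,\qquad tq_3^2+q_1^2q_4-12t\ell q_4=\ell^3+(t+\sigma)^5.$$
Write $\lambda=a$, $\sigma=2b$, $C_1=c$ and $\mu=d$. The first two relations say
$$B_2=3a,\quad C_2=3d,\quad B_1=0,\quad 4B_4=c-3a^2,\quad 4C_4=cB_3-6ad,\quad cC_3=3d^2.$$
Using the second relation, the third becomes
$$tq_3^2+c^2q_4-3c\ell q_3+8\ell^3-(t+2b)^5=0.$$
Its $t^4$- and $t^3$-coefficients give $B_3=5b$ and $2C_3=m$. The relation $cC_3=3d^2$ is then $r_{40}=0$. The remaining coefficients, the last two multiplied by 4, are
$$\begin{aligned}
t^2:&\quad 5bm-15abc-3cd+24a^2d-80b^3=-r_{36},\\
t^1:&\quad m^2+c^3-3a^2c^2-6acm-60bcd+96ad^2-320b^4=r_{48}-6a\,r_{40},\\
t^0:&\quad 5bc^3-6ac^2d-6cdm+32d^3-128b^5=r_{60}-6d\,r_{40}.
\end{aligned}$$
This gives the presentation. Equation (1) gives
$$p_1=0,\quad p_2=6a,\quad p_3=-10b,\quad 4e=c-3a^2,\quad 2p_4=15a^2-7c,\quad p_5=12d-30ab,\tag{5}$$
which identifies the generators.

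**EV.** Here $q_0=t$, $q_1=C_1$, $q_4=t^2+B_4t+C_4$, and $q_i=B_it+C_i$ for $i=2,3$. With $\tau=t+\sigma$, the relations are
$$q_2=3\ell,\qquad q_1q_3-4tq_4=3\ell^2-4\tau^3,\qquad tq_3^2+q_1^2q_4-12t\ell q_4=\ell^3-4\ell\tau^3.$$
Write $B_3=4a$, $\sigma=b$, $C_1=4c$ and $C_3=2d$.

- The $t^4$- and $t^3$-coefficients of the third relation give $\lambda=0$ and $\mu=2a^2$.
- The first relation gives $B_2=0$ and $C_2=6a^2$.
- The second gives $B_4=3b$, $C_4=3b^2+4ac$ and $4\rho_{24}=0$.
- The $t^2$-, $t^1$- and $t^0$-coefficients of the third give $16\rho_{20}=0$, $4\rho_{28}=0$ and $8\rho_{36}=0$.

Finally, (1) gives $c_3=-8a$, $c_4=6b$, $c_5=16c$ and $c_7=8d-24ab$. ∎

**An independent check.** Substitute (5) into the computer-generated relations of degrees 36 and 40 in [JRT]. They become exactly $151200\,r_{36}$ and $-635040\,r_{40}$. Equation (5) also shows that the generators $p_2,p_3,p_4,p_5$ used in [JRT] generate the mod $p$ cohomology, for odd $p$, if and only if $p\ge11$.

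## 8. Proof of Theorem C

In this section $M=G/K$ is EVI or EVIII, and cohomology has coefficients in $\mathbb F_2$. The first nonzero Stiefel–Whitney class of positive degree has degree a power of 2. Since $M$ is simply connected, we need only compute $w_2,w_4,w_8$.

**Low degrees.** The group $\pi_2M=\pi_1K=\mathbb Z/2$ is the coroot lattice of $G$ modulo that of $K$. It is generated by the coroot of any root outside $\Phi_K$. Let $y$ generate $H^2(M)$, and put $y_3=Sq^1y$.

For EVIII, the map $\pi_3K\to\pi_3G$ is an isomorphism and $\pi_4G=0$. So $\pi_3M=\pi_4M=0$. Comparison with $K(\mathbb Z/2,2)$ shows that $y^2$ spans $H^4(M)$.

For EVI, Nakagawa [N1] proved that $H^*(M)$ agrees with $\mathbb F_2[y,y_3]$ in degrees at most 8. His result is also quoted in [Ho].

**Test spaces.** Let $\iota$ be an involution in a subgroup $G_1\subset G$, and let $\mathfrak p\subset\mathfrak g$ be its $(-1)$-eigenspace. If $\dim\mathfrak p=\dim M$, then by Cartan's classification we may take $K$ to be the centralizer of $\iota$. We obtain a map $G_1/(G_1\cap K)\to M$. It pulls $TM$ back to the bundle associated with $\mathfrak p$.

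**The test space $\mathbb{CP}^4$.** Take $G_1=\mathrm{SU}(5)$, given by an $A_4$ subdiagram, and $\iota=\operatorname{diag}(1,-1,-1,-1,-1)$. As a real representation,
$$\mathfrak g=\mathfrak{su}(5)\oplus i\,{\textstyle\bigwedge^2}\mathbb C^5\oplus j\,\mathbb C^5\oplus(\text{trivial}),$$
with $(i,j)=(3,4)$ for $E_7$ and $(i,j)=(5,10)$ for $E_8$.

Let $L$ be the tautological line bundle on $\mathbb{CP}^4$ and $E$ its orthogonal complement. The bundle associated with $\mathfrak p$ is
$$\operatorname{Hom}(L,E)\oplus i\,(L\otimes E)\oplus j\,E.$$
Its real rank is $8(1+i+j)$, which is 64 or 128 as required.

The generator of $\pi_2\mathbb{CP}^4$ is the coroot of a root outside $\Phi_K$. So $y$ pulls back to the generator $\xi\in H^2(\mathbb{CP}^4)$. The class $w(M)$ pulls back to
$$(1+\xi)^{5+5i-j}=\begin{cases}(1+\xi)^{16}=1&\text{for EVI},\\(1+\xi)^{20}=1+\xi^4&\text{for EVIII}.\end{cases}$$
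Hence $w_2=w_4=0$ in both cases, and $w_8(\mathrm{EVIII})\ne0$. Also $w_8(\mathrm{EVI})$ is either $0$ or $yy_3^2$.

**The test space $Y=G_2/\mathrm{SO}(4)$.** Take $G_1=G_2\subset\mathrm{Spin}(8)\subset E_7$, so that
$$\mathfrak e_7=\mathfrak g_2\oplus14\,\mathbb R^7\oplus\mathbb R^{21}.$$
Let $\iota\in G_2$ be an involution. Its $+1$- and $-1$-eigenspaces in $\mathbb R^7$ give bundles $V_3$ and $V_4$ on the 8-manifold $Y$, and their sum is trivial. The bundle associated with $\mathfrak p$ is $TY\oplus14V_4$, of rank 64.

By [BH, §17],
$$H^*(Y)=\mathbb F_2[u_2,u_3]/(u_2^3+u_3^2,\ u_2^2u_3),\qquad u_i=w_i(V_4)=w_i(V_3).$$
So $u_2^4=u_2u_3^2$ is the nonzero top class. Long root subgroups of $G_2$ are root subgroups of $E_7$, and $G_2$ has long roots outside $\mathrm{SO}(4)$. Therefore $y$ pulls back to $u_2$, and $yy_3^2$ pulls back to the top class.

Since $w(V_3)^{16}=1$, we have $w(14V_4)=w(V_3)^{-14}=w(V_3)^2$. So $w(\mathrm{EVI})$ pulls back to
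$$w(Y)\,(1+u_2^2+u_3^2).$$
Its components of degrees 2 and 4 vanish by the first test. Hence $w_2(Y)=0$ and $w_4(Y)=u_2^2$. Its component of degree 8 is then $w_8(Y)+u_2^4$. This is zero, because $\chi(Y)=3$ is odd.

Thus $w_8(\mathrm{EVI})\ne yy_3^2$, and so $w_8(\mathrm{EVI})=0$. ∎
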